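\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\CL}{\mathsf CL}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\tr}{\triangleright}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Uniform Lyndon Interpolation for Non-iterative Monotone Modal and Conditional Logics:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the interpolation properties of every extension of the monotone modal logic $\mathsf M$ by axioms of modal depth at most one, and of its conditional version. Exactly $87$ consistent modal logics of this kind have uniform Lyndon interpolation, and no others have Lyndon interpolation. Exactly $175$ have uniform interpolation, and no others have Craig interpolation. For the conditional versions the numbers are $37$ and $175$. The lists are explicit, and all four properties are decidable from a finite axiomatization. Without monotonicity, continuum many rank-$1$ extensions of $\mathsf E$ have uniform interpolation, and continuum many rank-$1$ extensions of $\mathsf{CE}$ have uniform Lyndon interpolation.

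\medskip
\noindent\textbf{keywords.} non-normal modal logics, conditional logics, non-iterative axioms, uniform Lyndon interpolation, amalgamation.
\end{abstract}

\section{Introduction}
A logic has uniform interpolation (UIP) if its Craig interpolants can be chosen to depend on only one side of an implication and the shared variables. It has uniform Lyndon interpolation (ULIP) if this can be done while respecting the polarity of variables. Pitts \cite{Pitts} proved UIP for intuitionistic logic, and Ghilardi \cite{Ghilardi} and Visser \cite{Visser} proved it for $\mathsf K$. Kurahashi \cite{Kurahashi} introduced ULIP and established it for $\mathsf K$, $\mathsf{KD}$, $\mathsf{KT}$ and other normal logics. For a family of logics one would like a complete list, as in Maksimova's theorem that just seven consistent intermediate logics have Craig interpolation \cite{Mak77}. This paper gives such lists for a family of non-normal logics.

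The least non-normal logic $\mathsf E$ only allows the replacement of equivalents under $\Box$. Its extension $\mathsf M$ makes $\Box$ monotone. Many common further axioms, such as $N$, $C$, $D$, $T$ and the bounds on the number of successors, contain no nested boxes. Following Lewis \cite{Lewis}, logics with such axioms are called \emph{non-iterative}. Each of them has a \emph{conditional version}, in which every operator $\alpha\tr(\cdot)$ obeys the axioms for $\Box$.

Our starting point is the theorem of Akbar Tabatabai, Iemhoff and Jalali \cite{AIJ} that $\mathsf E$, $\mathsf{EN}$, $\mathsf M$, $\mathsf{MN}$, $\mathsf{MC}$, $\mathsf K$, their conditional versions, and $\mathsf{CKID}$ have ULIP. They also show that $\mathsf{CKCEM}$ has UIP but not ULIP, and that $\mathsf{EC}$ lacks Craig interpolation. UIP for $\mathsf M$ is due to Santocanale and Venema \cite{SV}. Coalgebraic methods were developed by Pattinson \cite{Pattinson} and by Seifan, Schr\"oder and Pattinson \cite{SSP}. The latter derive UIP for rank-$1$ logics from a one-step interpolation property, which they relate to the preservation of finite surjective weak pullbacks. Recently Dvorkin \cite{Dv1,Dv2} used the bisimulation products of Marx \cite{Marx} and Hansen \cite{Hansen} to prove Lyndon interpolation for all extensions of $\mathsf M$ by closed formulas and by axioms $\alpha(p)\to\Diamond p$ with $\alpha$ positive. These works provide criteria and examples, but do not say which logics meet the criteria.

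We answer this question for \emph{all} non-iterative extensions of $\mathsf M$ and their conditional versions, with no assumption of rank $1$, normality or finite axiomatizability. The result is Theorem~\ref{main}. The numbers of consistent logics with each property are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & Craig $\Leftrightarrow$ UIP & Lyndon $\Leftrightarrow$ ULIP\\ \hline
non-iterative extensions of $\mathsf M$ & 175 & 87\\
those of rank $1$ & 67 & 67\\
conditional versions of all of the first row & 175 & 37
\end{tabular}
\end{center}
The main work is to show that nothing is missing from the lists. Our proofs are semantic. The reduction to finite amalgamation problems adapts ideas from \cite{Visser,Kurahashi,Marx,Hansen,SSP}, and the treatment of antecedents follows \cite{AIJ}.

It is natural to ask whether finite lists exist without monotonicity. Theorem~\ref{continuum} shows that they do not for UIP over $\mathsf E$, nor for ULIP over $\mathsf{CE}$. We leave open whether only finitely many non-iterative extensions of $\mathsf E$ have ULIP. The non-monotone logics of \cite{AIJ}, and those with the axiom $(ID)$, lie outside our classification.

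Section~\ref{prelim} introduces the logics and states the classification. Section~\ref{local} reduces interpolation to conditions on finite structures. Section~\ref{positive} proves the positive results, and Section~\ref{negative} the negative ones.

\section{Preliminaries}\label{prelim}
We use the classical connectives together with either a unary $\Box$ or a binary $\tr$, and put $\Diamond=\neg\Box\neg$. The \emph{depth} of a formula is its nesting depth of $\Box$ or $\tr$. As in \cite{AIJ}, polarity is reversed by negation and in the antecedents of $\to$ and $\tr$, and is preserved elsewhere. We write $V^+(\phi)$ and $V^-(\phi)$ for the sets of positive and negative variables of $\phi$.

\begin{definition}
An \emph{interpolant} of a theorem $\phi\to\psi$ is a formula $\theta$ such that $\phi\to\theta$ and $\theta\to\psi$ are theorems. A logic has \emph{Lyndon interpolation} (LIP) if one can always have $V^\dagger(\theta)\subseteq V^\dagger(\phi)\cap V^\dagger(\psi)$ for $\dagger\in\{+,-\}$. It has \emph{ULIP} if every $\phi$ has, for every variable $p$ and sign $\circ$, a consequence $\theta$ with $p\notin V^\circ(\theta)$ and $V^\dagger(\theta)\subseteq V^\dagger(\phi)$ for both $\dagger$, which implies every consequence $\psi$ of $\phi$ with $p\notin V^\circ(\psi)$. Ignoring signs gives \emph{Craig interpolation} (CIP) and \emph{UIP}.
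\end{definition}

The universal interpolants required in \cite{AIJ} are obtained by negation. ULIP implies LIP and UIP, and each of these implies CIP \cite{AIJ}.

\begin{lemma}\label{bounded}
Suppose that in an extension of $\mathsf E$ or $\mathsf{CE}$ every theorem $\phi\to\psi$ has a Lyndon (Craig) interpolant whose depth is bounded in terms of $\phi$ alone. Then the logic has ULIP (UIP).
\end{lemma}
\begin{proof}
Up to equivalence, $\phi$ has finitely many consequences that obey the depth bound and the variable conditions. Take their conjunction.
\end{proof}

\subsection{Non-iterative modal and conditional logics}
Logics contain the tautologies and are closed under substitution, modus ponens and replacement of equivalents. The least ones in the two languages are $\mathsf E$ and $\mathsf{CE}$. A logic is \emph{non-iterative} if it has an axiomatization of depth at most one. It has \emph{rank $1$} if, in addition, no variable occurs in these axioms outside the scope of $\Box$ or $\tr$. A modal logic is \emph{monotone} if it contains $\mathsf M=\mathsf E+(\Box(p\wedge q)\to\Box p)$.

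Let $L$ be a non-iterative modal logic. Its \emph{conditional version} $\CL$ is axiomatized by the depth-one axioms of $L$, with $\Box\chi$ replaced by $q\tr\chi$ for a fresh variable $q$. The conditional versions of $\mathsf M$, $\mathsf{MN}$, $\mathsf{MC}$, $\mathsf K$ and $\mathsf K+(\Diamond p\to\Box p)$ are $\mathsf{CM}$, $\mathsf{CMN}$, $\mathsf{CMC}$, $\mathsf{CK}$ and $\mathsf{CKCEM}$.

Let $L^\omega$ be the logic with countably many boxes, each obeying $L$. Index them by the classes $[\alpha]$ of $\CL$-equivalent formulas. Let $\sharp$ fix the variables, commute with the classical connectives, and send $\alpha\tr\beta$ to $\Box_{[\alpha]}\beta^\sharp$.

\begin{lemma}\label{translation}
$\CL\vdash\chi$ iff $L^\omega\vdash\chi^\sharp$. If $\CL$ has CIP or LIP, then so does $L$.
\end{lemma}
\begin{proof}
From left to right use induction on derivations. Conversely, replace each $\Box_{[\alpha]}$ by $\alpha'\tr(\cdot)$ for some $\alpha'\in[\alpha]$. This preserves theorems and turns $\chi^\sharp$ into an equivalent of $\chi$. For the last claim use, as in \cite{AIJ}, the translations $\Box\beta\mapsto\top\tr\beta$ and $\alpha\tr\beta\mapsto\Box\beta$. Both preserve theorems, neither enlarges $V^\pm$, and the second undoes the first. (This also shows that $\CL$ determines $L$.)
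\end{proof}

\subsection{Germs}
A \emph{germ} consists of a finite set $X$, a distinguished element $*\in X$ called \emph{the point}, and a family $s$ of subsets of $X$. We denote it by $s$. Its \emph{image} under a map $f\colon X\to Y$ is $fs=\{B\subseteq Y: f^{-1}B\in s\}$, with point $f(*)$. Its \emph{dual} is $s^d=\{A:X\setminus A\notin s\}$. If $f$ is an inclusion, the new elements are called \emph{dummies}. A \emph{class} always means a collection of germs closed under images. It is \emph{free} if it is also closed under moving the point.

Under a valuation on $X$, formulas of depth at most one are evaluated at $*$, where $\Box\alpha$ is true iff the extension of $\alpha$ is in $s$. Let $\K(L)$ be the class of germs that validate the depth-one axioms of $L$. An \emph{$L$-model} is a finite set $W$ with a valuation and, for each world $x$ and box $\Box_i$, a germ $N_i(x)\in\K(L)$ on $W$ with point $x$. Clearly $L$ and $L^\omega$ are sound for $L$-models.

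Given satisfiable, exclusive and exhaustive propositional formulas $\alpha_x$ $(x\in X)$, put $\alpha_A=\bigvee_{x\in A}\alpha_x$ and
\[
\chi_s=\alpha_*\wedge\bigwedge_{A\in s}\Box\alpha_A\wedge\bigwedge_{A\notin s}\neg\Box\alpha_A .
\]
A valuation on a germ $u$ induces a map $f$ into $X$, every map arises in this way, and $\chi_s$ is true iff $fu=s$. The following is essentially Lewis's completeness theorem \cite{Lewis}.

\begin{lemma}\label{lewis}
For every finite set $\Sigma$ of formulas there is an $L$-model in which each consistent Boolean combination of members of $\Sigma$ is true somewhere. The map $L\mapsto\K(L)$ is a bijection between non-iterative logics and classes, under which rank-$1$ logics correspond to free classes.
\end{lemma}
\begin{proof}
Close $\Sigma$ under subformulas, and let $W$ be the set of consistent conjunctions that decide all its members. For $x\in W$ choose a maximal consistent set $\Gamma_x\ni x$, and put $A\in N_i(x)$ iff $\Box_i\bigvee A\in\Gamma_x$. Valuations on $W$ correspond to substitutions $p\mapsto\bigvee A_p$, so these germs validate the axioms. Make $p$ true at $x$ iff $p\in\Gamma_x$. By induction, a member of $\Sigma$ is true at $x$ iff it is in $\Gamma_x$. In particular, $\K(L)$ determines $L$.

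Every $s\in\K(L)$ occurs in an $L$-model: give each other world $x$ the image of $s$ under the constant map to $x$. So $\K(L)$ does not depend on the axiomatization. Finally, a class $\K$ is defined by the axioms $\neg\chi_s$ with $s\notin\K$. If $\K$ is free, the conjuncts $\alpha_*$ can be dropped; conversely, rank-$1$ axioms ignore the point.
\end{proof}

\subsection{The classification}
A logic is monotone iff all its germs are closed under supersets. Such a germ is empty (written $\zero$), contains every subset (written $\one$), or is \emph{proper}. A class containing one germ $\zero$ contains all of them, and likewise for $\one$. Hence a monotone non-iterative logic is given by its class $\Pp$ of proper germs and by whether $\zero$ and $\one$ are present. They are excluded by the axioms $\Box\top$ and $\neg\Box\bot$, respectively.

In a proper germ $s$, the members of $s$ are \emph{winning}, those of $s^d$ are \emph{blocking}, and sets that are both are \emph{big}. A set is blocking iff it meets every winning set. Thus $s=t$ whenever $s\subseteq t$ and $s^d\subseteq t^d$. We write $ab$ for $\{a,b\}$ and describe proper germs by lattice expressions: $x\vee yd$ has the minimal winning sets $x$ and $yd$, and the germ $x$ has the single minimal winning set $x$.

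A \emph{fork} is a triple of winning sets $A,A',B$ such that $B$ is disjoint from $A\cup A'$ and $A\cap A'$ is not winning. It is \emph{inner} if $*\in A\cap A'$, and \emph{outer} if $*\in B$. Consider these conditions on a proper germ.
\begin{center}
\begin{tabular}{ll}
$O$ & no condition\\
$W$ & no three winning sets are pairwise disjoint\\
$S$ & of any two disjoint winning sets, one contains $*$\\
$S^+$ & $S$ holds and there is no inner fork\\
$D$ & any two winning sets meet\\
$D_3$ & any three winning sets have a common element\\
$C$ & the winning sets are closed under intersection\\
$T$ & every winning set contains $*$\\
$Q$ & some singleton $\{w\}$ wins, and every winning set contains $w$ or $*$
\end{tabular}
\end{center}
All are preserved by images, and $D\Rightarrow S^+\Rightarrow S\Rightarrow W$. The element $w$ in $Q$ is unique and may equal $*$. For a condition $\alpha$, let $\alpha^d$ be that condition on $s^d$. Angle brackets denote the class of proper germs satisfying the enclosed conditions. We define three lists $\mathfrak C\subseteq\mathfrak L\subseteq\mathfrak U$.
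\begin{itemize}
\item $\mathfrak C$ (12 classes) consists of $\cl{\alpha,\beta^d}$ for $\alpha,\beta\in\{O,D\}$; of $\cl C$, $\cl T$, $\cl{C,T}$ and their duals; and of the self-dual classes $\cl{C,D^d}$ and $\cl{T,T^d}$.
\item $\mathfrak L$ (21 classes) adds the remaining $\cl{\alpha,\beta^d}$ for $\alpha,\beta\in\{O,W,D\}$, and $\cl{D_3}$, $\cl{C,W^d}$ and their duals.
\item $\mathfrak U$ (43 classes) adds the remaining $\cl{\alpha,\beta^d}$ for $\alpha,\beta\in\{O,W,S,S^+,D\}$, and $\cl{T,S^d}$, $\cl{C,T,S^d}$, $\cl Q$ and their duals.
\end{itemize}

\begin{theorem}\label{main}
Let $L$ be a monotone non-iterative logic, and let $\Pp$ be its class of proper germs.
\begin{description}
\item[$(i)$] $L$ has CIP iff $L$ has UIP iff $\CL$ has CIP iff $\CL$ has UIP iff $\Pp$ is empty or belongs to $\mathfrak U$.
\item[$(ii)$] $L$ has LIP iff $L$ has ULIP iff $\Pp$ is empty or belongs to $\mathfrak L$.
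\item[$(iii)$] $\CL$ has LIP iff $\CL$ has ULIP iff $\Pp$ is empty, or belongs to $\mathfrak C$ and meets this proviso: if $\Pp$ is free and satisfies $D$ (respectively $D^d$), then $\K(L)$ contains $\one$ (respectively $\zero$).
\end{description}
\end{theorem}

The listed classes are distinct. The 25 classes $\cl{\alpha,\beta^d}$ are the ones containing $ab\vee bc\vee ac$. They are separated by $a\vee b\vee c$, by $a\vee b$ with a dummy point, by $w\vee *(a\vee b)$, by $*\vee a$, and by the duals of these. Of the other 18, the two self-dual classes satisfy both $D$ and $D^d$, and eight satisfy $D$ but not $D^d$. These eight are the free classes $\cl{D_3}\supsetneq\cl C\supsetneq\cl{C,W^d}$, four classes satisfying $T$, which are separated by $*(a\vee b)$ and $*ab$, and $\cl{Q^d}$, which is not free and fails $T$. The last eight are their duals.

Omitting the inconsistent logic, $(i)$ and $(ii)$ give $4\cdot44-1=175$ and $4\cdot22-1=87$ logics. There are 16 free classes in $\mathfrak U$, all in $\mathfrak L$, which gives $4\cdot17-1=67$ logics of rank $1$. In $(iii)$ the seven free classes give $4+4\cdot2+2\cdot1$ logics, the other five give $20$, and the empty class gives $3$, for a total of $37$.

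\begin{corollary}
A monotone non-iterative logic with CIP is finitely axiomatizable. For a finite set $\Gamma$ of formulas of depth at most one, it is decidable which of the four properties $\mathsf M+\Gamma$ and its conditional version have.
\end{corollary}
\begin{proof}
Each condition except $Q$ concerns at most three sets, so it is expressed by one formula. For example, $W$ is $\neg(\Box p\wedge\Box(\neg p\wedge q)\wedge\Box(\neg p\wedge\neg q))$. Condition $Q$ says that $\Diamond p\to\Box p$ holds and that the operator $p\mapsto\Diamond p\vee(\neg p\wedge\Box p)$ commutes with $\neg$ and $\wedge$; this operator is then evaluation at $w$. Prefix such formulas by $\Box\top\wedge\neg\Box\bot\to$ to restrict them to proper germs. The size bound in the proof of Lemma~\ref{lewis} makes derivability from finitely many depth-one axioms decidable. So $\mathsf M+\Gamma$ can be compared with each logic on the lists.
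\end{proof}

\section{Local Conditions for Interpolation}\label{local}
We now express interpolation in terms of germs. Put $s^\Box=s$ and $s^\Diamond=s^d$. A relation $R\subseteq X\times Y$ is \emph{full} if both projections $\pi_1,\pi_2$ are onto. Write $R[s]=\{R[A]:A\in s\}$. Germs on $R$ always have the point $(*,*)$.

\begin{definition}
A class $\K$ has \emph{amalgamation} if, whenever $s,t\in\K$ and $fs=gt$ for surjections $f\colon X\to Z$ and $g\colon Y\to Z$, there is $u\in\K$ on $\{(x,y):f(x)=g(y)\}$ with $\pi_1u=s$ and $\pi_2u=t$. We call $u$ an \emph{amalgam over} $fs$.

Let $O_1,O_2\subseteq\{\Box,\Diamond\}$ be nonempty. A class $\K$ of monotone germs has \emph{$(O_1,O_2)$-coupling} if the following holds. Let $s,t\in\K$, let $R\ni(*,*)$ be full, and suppose $R[s^\heartsuit]\subseteq t^\heartsuit$ for all $\heartsuit\in O_1\cap O_2$. Then some $u\in\K$ on $R$ satisfies
\[
s^\heartsuit\subseteq(\pi_1u)^\heartsuit\quad(\heartsuit\in O_1),\qquad
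(\pi_2u)^\heartsuit\subseteq t^\heartsuit\quad(\heartsuit\in O_2).
\]
\emph{Coupling} is the case $O_1=O_2=\{\Box,\Diamond\}$. \emph{Signed coupling} means that all nine cases hold.
\end{definition}

By taking complements, $R[s^d]\subseteq t^d$ iff $R^{-1}[t]\subseteq s$. So coupling is symmetric in $s$ and $t$, and its conclusion is $\pi_1u=s$, $\pi_2u=t$. In an amalgamation problem for monotone germs, the relation $f(x)=g(y)$ satisfies the hypothesis of coupling. Hence coupling implies amalgamation. In both properties $s$ and $t$ are both $\zero$, both $\one$, or both proper, so only the proper germs matter.

A \emph{vocabulary} is a finite set $\Lambda$ of literals and operators $\Box_i,\Diamond_i$. A \emph{$\Lambda$-formula} is built from these with $\top,\bot,\wedge,\vee$. Every formula has a negation normal form of this kind.

\begin{lemma}\label{transfer}
Let $L^\omega\vdash\phi\to\psi$, where $\phi$ is a $\Lambda_1$-formula of depth $n$ and $\psi$ is a $\Lambda_2$-formula. Put $\Lambda=\Lambda_1\cap\Lambda_2$. There is an interpolant that is a $\Lambda$-formula of depth at most $n$ in each of these cases:
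\begin{description}
\item[$(a)$] $\K(L)$ has amalgamation, and $\Lambda_1,\Lambda_2$ are closed under negating literals and dualizing operators;
\item[$(b)$] $L$ is monotone, $\K(L)$ has coupling, and $\Lambda_1,\Lambda_2$ are closed under dualizing operators;
\item[$(c)$] $L$ is monotone and $\K(L)$ has signed coupling.
\end{description}
\end{lemma}
\begin{proof}
Let $\theta$ be the conjunction of the finitely many inequivalent $\Lambda$-formulas of depth at most $n$ that follow from $\phi$. Suppose $\theta$ does not imply $\psi$. Take a model $W$ from Lemma~\ref{lewis} for $\phi$, $\psi$ and all $\Lambda$-formulas of depth at most $n$. Write $xR_ky$ if every $\Lambda$-formula of depth at most $k$ true at $x$ is true at $y$. The \emph{rank} of $(x,y)$ is the largest such $k\le n$, or $-1$ if there is none. Choose $b\models\theta\wedge\neg\psi$. The disjunction of the $\Lambda$-formulas of depth at most $n$ false at $b$ does not follow from $\phi$. So some $a\models\phi$ has $aR_nb$.

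We define an $L$-model on $W\times W$. A pair $(x,y)$ of rank $-1$ gets the valuation of $y$. At other pairs, make the literals of $\Lambda_1$ that are true at $x$ true, and the literals of $\Lambda_2$ that are false at $y$ false. This is consistent because $xR_0y$.

Fix a box $\Box_i$, and put $s=N_i(x)$ and $t=N_i(y)$. If $(x,y)$ has rank at most $0$, its germ is the image of $t$ under $y'\mapsto(x,y')$. If it has rank $k\ge1$, put $R=R_{k-1}$. This relation is reflexive, hence full, and contains $(x,y)$. Let $O_j=\{\heartsuit:\heartsuit_i\in\Lambda_j\}$. If $O_1$ is empty, take the image of $t$ under a section of $\pi_2\colon R\to W$ through $(x,y)$. Proceed symmetrically if only $O_2$ is empty. Otherwise, note that each $R[A]\supseteq A$ is defined by a $\Lambda$-formula of depth at most $k-1$. In cases $(b)$ and $(c)$, $xR_ky$ therefore gives the hypothesis of $(O_1,O_2)$-coupling. In case $(a)$, $R$ is an equivalence relation, and $s$ and $t$ have the same image on $W/R$. In all cases we obtain a germ on $R$, which we extend by dummies to $W\times W$.

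Two claims follow by induction on $\chi$.
\begin{enumerate}
\item If $\chi$ is a $\Lambda_1$-formula of depth at most the rank of $(x,y)$ and $x\models\chi$, then $(x,y)\models\chi$.
\item If $\chi$ is a $\Lambda_2$-formula and $(x,y)\models\chi$, then $y\models\chi$.
\end{enumerate}
In the modal steps, the induction hypothesis gives $\pi_1^{-1}\|\chi\|\cap R\subseteq\|\chi\|$ for the first claim and $\|\chi\|\subseteq\pi_2^{-1}\|\chi\|$ for the second. In cases $(b)$ and $(c)$ this suffices by monotonicity. In case $(a)$ treat $\chi$ and $\neg\chi$ together; then the two sides agree on $R$ in the first claim and everywhere in the second. Now $(a,b)$ satisfies $\phi$ but not $\psi$, contrary to soundness.
\end{proof}

\begin{theorem}\label{sufficient}
If $\K(L)$ has amalgamation, then $L$ and $\CL$ have UIP. For monotone $L$, coupling implies ULIP for $L$, and signed coupling implies ULIP for $\CL$.
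\end{theorem}
\begin{proof}
For $L$, combine Lemmas~\ref{bounded} and \ref{transfer}. For $\CL$ we show, by induction on the depth $n$ of $\phi$, that a theorem $\phi\to\psi$ has a Lyndon interpolant of depth at most $1+\dots+n$. Apply Lemma~\ref{transfer}$(c)$ to $\phi^\sharp\to\psi^\sharp$ with the least vocabularies, and obtain $\theta$. If $\Box_{[\alpha]}$ occurs in $\theta$, then $\phi$ and $\psi$ contain positive occurrences of conditionals with antecedents $\alpha_1,\alpha_2\in[\alpha]$. By induction, $\alpha_1\to\alpha_2$ has a Lyndon interpolant $\gamma$, and $\gamma\in[\alpha]$. Replace $\Box_{[\alpha]}$ by $\gamma\tr(\cdot)$. Treat $\Diamond_{[\alpha]}$ in the same way, using negative occurrences. By the proof of Lemma~\ref{translation} the result is an interpolant, and it has the required polarities and depth. For UIP use case $(a)$ and ignore signs.
\end{proof}

\begin{theorem}\label{necessary}
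If a non-iterative logic $L$ has CIP, then $\K(L)$ has amalgamation.
\end{theorem}
\begin{proof}
Suppose that $fs=gt=z$ and there is no amalgam. Choose satisfiable, exclusive and exhaustive formulas $\gamma_c(\bar q)$ for $c\in Z$. Subdivide them along $f$ using new variables $\bar p$, and along $g$ using other new variables $\bar r$. Form $\chi_s(\bar p,\bar q)$ and $\chi_t(\bar q,\bar r)$ from these subdivisions. Any germ of $\K(L)$ satisfying both would have an amalgam as an image. Hence $L\vdash\chi_s\to\neg\chi_t$.

Make $X$ into an $L$-model. If $f(x)=*$, let $N(x)$ be the image of $s$ under the transposition of $x$ and $*$. Otherwise let it be the image of $s$ under the constant map to $x$. Do the same for $Y$ and $Z$. Then $fN(x)=N(f(x))$ and $gN(y)=N(g(y))$. Choose a valuation on $Z$ making each $\gamma_c$ true at $c$, pull it back, and extend it so that $\chi_s$ and $\chi_t$ hold at the points of $X$ and $Y$. These two worlds satisfy the same formulas in $\bar q$, so there is no Craig interpolant.
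\end{proof}

\section{Two Kinds of Uniform Interpolation}\label{positive}
Here we verify the local conditions for the logics on the lists. Together with Theorem~\ref{sufficient}, this proves the positive parts of Theorem~\ref{main}. All the conditions and lists are invariant under duality, so we treat one class from each dual pair.

\begin{lemma}\label{completion}
Let $\B,\D$ be nonempty upward closed families on a finite set, such that every member of $\B$ meets every member of $\D$. There is a proper $u$ with $\B\subseteq u$ and $\D\subseteq u^d$ in which any two disjoint winning sets belong to $\B$, and any two disjoint blocking sets belong to $\D$. Hence, if $\B$ satisfies $\alpha$ and $\D$ satisfies $\beta$, where $\alpha,\beta\in\{O,W,S,S^+,D\}$, then $u\in\cl{\alpha,\beta^d}$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be a maximal family of pairwise intersecting sets that meet all members of $\B\cup\D$. Put $u=\B\cup\mathcal E$. It suffices to show $u^d=\D\cup\mathcal E$, and $\supseteq$ is clear. Let $A\notin\D$ be blocking. If $A$ meets all members of $\D$, then $A\in\mathcal E$ by maximality. Otherwise its complement $A^c$ is in $\D$, so it meets all members of $\B\cup\mathcal E$. As $A\notin\D$, the set $A^c$ also meets all members of $\D$. So $A^c\in\mathcal E$, which is impossible since $A$ is blocking.
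\end{proof}

Given proper $s,t$ and a full relation $R$, let $\B$ be the upward closure of the \emph{generators} $\pi_1^{-1}A$ $(A\in s)$ and $\pi_2^{-1}B$ $(B\in t)$. Define $\D$ likewise from $s^d$ and $t^d$. Observe that
\begin{equation}\label{meet}
\pi_1^{-1}A\text{ meets }\pi_2^{-1}B\iff A\text{ meets }R^{-1}[B]\iff R[A]\text{ meets }B.
\end{equation}
Under the hypothesis of coupling, every member of $\B$ therefore meets every member of $\D$. Any $u$ with $\B\subseteq u$ and $\D\subseteq u^d$ has the projections $s$ and $t$. One such germ is $\B$ itself.

\subsection{Uniform Lyndon Interpolation}
\begin{theorem}\label{coupling}
Every class in $\mathfrak L$ has coupling.
\end{theorem}
\begin{proof}
If $s$ and $t$ satisfy $W$, $D$ or $D_3$, then so does $\B$. Indeed, a violation involves at most three generators, of which at most one comes from, say, $t$. Replacing this $\pi_2^{-1}B$ by $R^{-1}[B]\in s$ gives a violation in $s$, by \eqref{meet}. The same holds for $\D$. So Lemma~\ref{completion} handles $\cl{\alpha,\beta^d}$, and $u=\B$ handles $\cl{D_3}$. Clearly $u=\B$ also handles $\cl T$.

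The remaining classes satisfy $C$, so $s=\bigwedge F$ and $t=\bigwedge G$ for some sets $F,G$. The hypothesis says that $H=R\cap(F\times G)$ projects onto $F$ and $G$. For $\cl C$, $\cl{C,T}$, $\cl{C,D^d}$ and $\cl{T,T^d}$ take $u=\bigwedge H$. For $\cl{C,W^d}$ we have $|F|,|G|\le2$. A minimal subset of $H$ projecting onto both has at most two elements, and we take its conjunction.
\end{proof}

\begin{theorem}
If $L$ meets the condition in Theorem~\ref{main}$(iii)$, then $\K(L)$ has signed coupling.
\end{theorem}
\begin{proof}
Up to duality and the exchange of $s$ and $t$, the eight cases other than coupling follow from two statements.

First, for any $s,t,R$ there is $u$ with $\pi_1u\supseteq s$ and $\pi_2u\supseteq t$. Take $u=\one$ if it is available, and $u=\zero$ if there are no other germs. Otherwise, take the germ $*$ if $\Pp$ satisfies $T$. By the proviso, the only classes left are $\cl O$, $\cl{D^d}$, $\cl{C^d}$, $\cl{T^d}$ and $\cl{C^d,T^d}$, and we take $u=\bigvee R$.

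Second, if $R[s]\subseteq t$, there is $u$ with $\pi_1u\supseteq s$ and $\pi_2u=t$. If $s=\zero$ or $t=\one$, take the image of $t$ under a section through $(*,*)$. Otherwise both germs are proper. Let $\D'$ be generated by the sets $\pi_2^{-1}B$ with $B\in t^d$. By \eqref{meet} its members meet those of $\B$, and $\B$ satisfies $D$ if $s$ and $t$ do. For $\cl{\alpha,\beta^d}$ with $\alpha,\beta\in\{O,D\}$, apply Lemma~\ref{completion} to $\B$ and $\D'$. For $\cl T$ take $\B$. For $\cl{T^d}$ add to $\B$ all sets containing $*$. If $s=\bigwedge F$ and $t=\bigwedge G$, then $G\subseteq R[F]$, and $u=\bigwedge(R\cap(F\times G))$ works for all four classes satisfying $C$. For $\cl{C^d}$ and $\cl{C^d,T^d}$ we have $s=\bigvee F$, $t=\bigvee G$ and $F\subseteq R^{-1}[G]$, and we take $u=\bigvee(R\cap(X\times G))$.
\end{proof}

\subsection{Uniform Interpolation}
\begin{theorem}
Every class in $\mathfrak U$ has amalgamation.
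\end{theorem}
\begin{proof}
Let $fs=gt=z$, and let $R$ be the relation $f(x)=g(y)$. By Theorem~\ref{coupling} we need only consider $\mathfrak U\setminus\mathfrak L$.

Suppose $s,t$ satisfy $S$. Then so does $\B$. For let $\pi_1^{-1}A$ and $\pi_2^{-1}B$ be disjoint generators avoiding $*$. Then $f[A]$ and $g[B]$ are disjoint, so one of them, say $g[B]$, avoids $*$. Now $A$ and $f^{-1}g[B]$ violate $S$ in $s$.

Suppose $s,t$ satisfy $S^+$. In such a germ call $B$ \emph{split} if $*\notin B$ and both $B$ and its complement win. There is then a least winning set $m(B)$ disjoint from $B$. It contains $*$ and is a minimal winning set. So any winning $B'$ disjoint from $m(B)$ is split and has $m(B')=m(B)$. For $E$ split in $z$, put
\[
K_E=R\cap\big(m(f^{-1}E)\times m(g^{-1}E)\big).
\]
Both factors map onto $m(E)$, so they are the projections of $K_E$. Either factor determines $K_E$. Indeed, if $m(f^{-1}E)=m(f^{-1}E')$, then $m(E)=m(E')$; hence $m(g^{-1}E')$ is disjoint from $g^{-1}E$ and equals $m(g^{-1}E)$. Add all the sets $K_E$ as generators of $\B$.

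We claim that the enlarged $\B$ satisfies $S^+$. Consider a generator avoiding $*$, say $G=\pi_1^{-1}B$. A generator from $s$ disjoint from $G$ contains $\pi_1^{-1}m(B)$. A generator from $t$ disjoint from $G$ contains $*$, by the previous argument for $S$. In that case $E=f[B]$ is split, and the generator contains $K_E$, which is disjoint from $G$. Finally, any $K_E$ disjoint from $G$ has first projection $m(B)$. So there is at most one such $K_E$, and it lies inside $\pi_1^{-1}m(B)$. Thus the generators disjoint from $G$, if there are any, have a least member, which contains $*$. This proves the claim.

Enlarge $\D$ in the same way if $s,t$ satisfy the dual of $S^+$. Members of $\B$ still meet members of $\D$: the new generators contain $*$, and their projections are winning or blocking, respectively. Together with the argument for $W$ and $D$ in Theorem~\ref{coupling}, Lemma~\ref{completion} now handles all 25 classes $\cl{\alpha,\beta^d}$.

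For $\cl{T,S^d}$ let $u^d$ consist of $\D$ and all sets containing $*$. For $\cl{C,T,S^d}$ we have $s=*a$ and $t=*b$, where $a$ or $b$ may be the point. Then $f(a)=g(b)$, and we take $u=*\wedge(a,b)$. For $\cl Q$, the witnesses $w,w'$ of $s,t$ satisfy $f(w)=g(w')$ by uniqueness. Let $u$ consist of $\B$ and all sets containing $(w,w')$.
\end{proof}

\subsection{Logics without monotonicity}
The next construction is in the spirit of Henson's forbidden configurations \cite{Henson}. It uses an antichain similar to one of Pippenger \cite{Pippenger}.

\begin{theorem}\label{continuum}
Continuum many rank-$1$ extensions of $\mathsf E$ have UIP. Continuum many rank-$1$ extensions of $\mathsf{CE}$ have ULIP.
\end{theorem}
\begin{proof}
For $n\ge4$ let $s_n=\{A\subseteq[n]:2\le|A|\le n-2\}$. We ignore points. If $hs_m=s_n$, each union of two fibres of $h$ has between $2$ and $m-2$ elements. No fibre is in $s_m$, so each has at most one element, and hence exactly one. Thus $m=n$. For $I\subseteq\{4,5,\dots\}$ let $\K_I$ be the free class of germs that contain neither $\emptyset$ nor the whole set, and have no image $s_n$ with $n\in I$. These classes are distinct.

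Given $fs=gt$ in $\K_I$, let $u$ consist of just the sets $\pi_1^{-1}A$ $(A\in s)$ and $\pi_2^{-1}B$ $(B\in t)$. An equality $\pi_1^{-1}A=\pi_2^{-1}B$ holds only if $A$ and $B$ are preimages of one subset of $Z$. So $u$ has the projections $s$ and $t$. Suppose $hu=s_n$ with $n\in I$. Let $\mathcal A_j$ be the Boolean algebra of subsets of $[n]$ whose $h$-preimage is a $\pi_j$-preimage. If $\mathcal A_j$ contains all subsets, then $h$ factors through $\pi_j$, and $s_n$ is an image of $s$ or $t$. Otherwise each $\mathcal A_j$ fails to separate some pair. Some two-element set separates both pairs. It is in $s_n$ but in neither algebra, contrary to the definition of $u$. Hence $\K_I$ has amalgamation, and its logic $L$ has UIP.

This logic has a further property:
\begin{quote}
$(\dagger)$ A theorem $\phi\to\psi$ has an interpolant, no deeper than $\phi$, in which each literal outside the boxes occurs outside the boxes in both $\phi$ and $\psi$, and each variable inside a box occurs inside boxes in both.
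\end{quote}
By distributivity it suffices to treat $\pi\wedge\mu\to\rho\vee\nu$, where $\pi,\rho$ are propositional and $\mu,\nu$ are Boolean combinations of boxed formulas. As $\K_I$ is free, a model can be extended by a dummy world with the neighbourhoods of a given world and any valuation. So either $\pi\to\rho$ is a tautology, and we use a classical Lyndon interpolant, or $L\vdash\mu\to\nu$. In the latter case use Lemma~\ref{transfer}$(a)$. For the same reason, we may replace the variables outside the boxes of that interpolant by $\top$.

Let $L^\Delta$ be $\mathsf{CE}$ plus the rank-$1$ axioms of $L$, with $\Box\chi$ read as $\chi\tr\chi$. Define a translation $\flat$ that sends $\alpha\tr\beta$ to $\Box\beta^\flat$ if $\alpha$ and $\beta$ are $L^\Delta$-equivalent, and otherwise to a new variable $v_{[\alpha],[\beta]}$. As in Lemma~\ref{translation}, $L^\Delta\vdash\chi$ iff $L\vdash\chi^\flat$. In particular, $L^\Delta$ determines $L$.

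Say that a variable $v$, old or new, has a given sign in $\chi$ if a subformula with translation $v$ occurs there with that sign. By induction, $\chi^\flat$ is equivalent to a formula $\chi'$, no deeper than $\chi$, whose variables outside boxes occur only with signs that they have in $\chi$, and whose variables inside boxes have both signs in $\chi$. For $\alpha\tr\beta$ with $\alpha,\beta$ equivalent, take $\Box\gamma$, where $\gamma$ is given by $(\dagger)$ for $\alpha'\to\beta'$. Each variable of $\gamma$ has a common sign in $\alpha$ and $\beta$, and so has both signs in $\alpha\tr\beta$.

Given $L^\Delta\vdash\phi\to\psi$, apply $(\dagger)$ to $\phi'\to\psi'$, and read the boxes of the interpolant as $\chi\tr\chi$. Each occurrence of a variable now has a sign that this variable has in both $\phi$ and $\psi$. An occurrence of $v_{[\alpha],[\beta]}$ thus corresponds to occurrences of that sign of some $\alpha_1\tr\beta_1$ in $\phi$ and $\alpha_2\tr\beta_2$ in $\psi$. Replace it by $\gamma\tr\delta$, where $\gamma,\delta$ are Lyndon interpolants of $\alpha_1\to\alpha_2$ and $\beta_1\to\beta_2$, obtained by induction on the depth of $\phi$. The result is a Lyndon interpolant whose depth is bounded in terms of the depth of $\phi$. Lemma~\ref{bounded} applies.
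\end{proof}

\section{Negative Results}\label{negative}
We first show that $\mathfrak U$ is exhaustive, and then refute Lyndon interpolation in the remaining cases.

\subsection{Craig interpolation}
By Lemma~\ref{translation} and Theorem~\ref{necessary}, the following completes the proof of Theorem~\ref{main}$(i)$.

\begin{theorem}\label{classification}
Every nonempty class $\Pp$ of proper germs with amalgamation belongs to $\mathfrak U$.
\end{theorem}

Fix such a class. It \emph{satisfies} a condition if all its members do, and \emph{fails} it otherwise. When we amalgamate along maps that are not onto, we first add dummies. We identify sets with their preimages in an amalgam. A \emph{product} is an amalgam over the one-element germ, and a \emph{refinement} of $s$ is a germ in $\Pp$ with image $s$. Call $\Pp$ \emph{rich} if some member has three big sets with empty intersection. A rich class fails both $T$ and $T^d$. Each lemma below may also be dualized.

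\begin{lemma}\label{many}
If $\Pp$ fails $W$, it contains $a_1\vee\dots\vee a_n$ with point $a_1$ for every $n$.
\end{lemma}
\begin{proof}
The case $n=3$ is an image of a counterexample to $W$. For the step, amalgamate $a_1\vee\dots\vee a_n$ and $a_1\vee b\vee c$ over $a\vee o$, sending $a_n,b,c$ to $o$ and everything else to $a$.
\end{proof}

\begin{lemma}\label{avoid}
Suppose $\Pp$ fails $T$ and $T^d$.
\begin{description}
\item[$(i)$] $\Pp$ contains the germ $e$ on $\{*,e\}$.
\item[$(ii)$] Every germ of $\Pp$ has a refinement in which its big sets stay big when the point is deleted from them. If $\Pp$ fails $S$, the same can be achieved for its winning sets, and dually for its blocking sets.
\item[$(iii)$] If $\Pp$ satisfies $D$ or fails $S$, and also satisfies $D^d$ or fails $S^d$, then $\Pp$ is free.
\end{description}
\end{lemma}
\begin{proof}
$(i)$ In a product of counterexamples to $T$ and $T^d$, the complement of the point is big.

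$(ii)$ We treat one set $A\ni*$ at a time; further refinement preserves what has been achieved. Send $A$ to $a$ and its complement to $o$. If $A$ is big, the image is the germ $a$. Amalgamate with the germ in $(i)$, mapped entirely to $a$. If $A$ is winning but not big, the image is $a\vee o$. Amalgamate with a germ having disjoint winning sets $B,B'$ that avoid the point, sending $B'$ to $o$ and the rest to $a$.

$(iii)$ Under $D$ every winning set is big, and dually. So $(ii)$ gives a refinement of $s$ in which all winning and blocking sets of $s$ survive deletion of the point. That point can then be mapped to any element, and the image has the same winning sets as $s$.
\end{proof}

\subsubsection{Rich classes}
\begin{theorem}\label{rich}
If $\Pp$ is rich, then $\Pp=\cl{\alpha,\beta^d}$, where $\alpha,\beta$ are the strongest of $O,W,S,S^+,D$ such that $\Pp$ satisfies $\alpha$ and $\beta^d$. In particular, $\Pp$ contains every self-dual proper germ.
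\end{theorem}
\begin{proof}
We use finite graphs whose vertices are labelled $\Box$ or $\Diamond$, whose edges join only vertices with the same label, and in which an independent set of vertices is \emph{marked}. A \emph{picture} of $G$ is a finite pointed set with subsets $A_v$ $(v\in G)$, such that $A_v$ meets $A_w$ whenever $v,w$ are equal or non-adjacent, and $*\in A_v$ for marked $v$. It is \emph{realized} if some germ of $\Pp$ on this pointed set makes each $A_v$ winning or blocking, according to its label. Call $G$ \emph{good} if all pictures of $G$ together with any number of isolated vertices are realized. By using two isolated vertices, we can require a set that meets all the others to be big. Deleting edges or marking vertices preserves goodness.

\emph{Step 1: a test for goodness.} A \emph{thin copy} of $G$ is a germ of $\Pp$ with sets $A_v$, winning or blocking according to their labels, and some further big sets called \emph{spares}, such that:
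\begin{itemize}
\item adjacent vertices have disjoint sets;
\item the point lies only in sets of marked vertices;
\item every other element lies in at most two of all these sets.
\end{itemize}
We show that $G$ is good iff it has a thin copy with a spare, and that disjoint unions of good graphs are good.

Add an isolated unmarked vertex $F$ to $G$. The \emph{standard picture} has as elements the point and all sets $\{v,w\}$ with $v,w$ equal or non-adjacent. The set $A_v$ consists of the elements that contain $v$, together with the point if $v$ is marked. If $G$ is good, realizing this picture with $A_F$ big gives a thin copy with a spare.

Two thin copies, each with a spare, can be glued. Map the $j$th copy to $\{*,e,o_1,o_2\}$ by sending the point to $*$, the chosen spare to $e$, and the rest to $o_j$. Both images are the germ $e$. Amalgamate, and discard the two chosen spares. An element over $e$ lies in at most one remaining set of each copy. An element over $o_j$ lies only in sets of the $j$th copy. Only the point lies over $*$. So we have a thin copy of the disjoint union, with all the other spares.

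By richness and Lemma~\ref{avoid}, the empty graph has a thin copy with three spares. Gluing with it increases the number of spares by one. So a thin copy with a spare yields thin copies with any number of spares, which can serve as isolated vertices. Given a picture, map such a copy into it: send the point to the point, and any other element into the intersection of the at most two sets that correspond to those containing it. The image realizes the picture. Gluing also gives the claim about disjoint unions.

\emph{Step 2: adding an edge.} Let $G$ be triangle-free and labelled $\Box$. Suppose that it has no marks, or that each edge has exactly one marked end. Let $vw$ be an edge. Let $H$ be the path formed by $vw$, one further edge $v'v$ if $v$ is not a leaf, and one further edge $ww'$ if $w$ is not a leaf. We claim that if $G-vw$ and $H$ are good, then so is $G$.

Let $X$ be the standard picture of $G$. Adding a new element $d$ to $A_v$ and $A_w$ gives a picture of $G-vw$. The set $A_v\cup A_w$, without $d$, meets all its sets because $G$ has no triangle. So does $A_v\cup\{d\}$ if $v$ is a leaf, and similarly for $w$. Realize the picture by a germ $s$ in which these sets and $A_F$ are big. If $A_v$ wins in $s$, then sending $d$ into $A_w$ realizes $X$. The same goes for $A_w$, so assume that neither wins.

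Send $A_v$ to $a$, $A_w$ to $b$, $d$ to $d$ and the rest to $o$. In the image $z$ the set $ab$ is big. So the minimal winning sets of $z$ are $ab,ad,bd$, and possibly $bo$ and $ao$. If $bo$ wins, then $ad$ is not blocking, so $v$ is not a leaf. Similarly, $ao$ can win only if $w$ is not a leaf.

Split $d$ into $d',d''$, and assign the sets $bo,\ ad',\ bd'',\ ao$ to $v',v,w,w'$. If $v'$ or $w'$ exists but the corresponding set does not win in $z$, assign it the whole set instead. This is a picture of $H$. The marks are respected: if, say, $v$ is marked, then the point is $a$, and the only other marked vertex of $H$ is $w'$. Add as isolated vertices the set $ab$, labelled $\Box$, and the preimages of the blocking sets of $z$, labelled $\Diamond$. This is allowed, since each blocking set of $z$ meets the winning sets of $z$, and in particular contains two of $a,b,d$. A realization $t$ has image $z$.

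An amalgam of $s$ and $t$ over $z$ lives on $X\cup\{d',d''\}$. In it $A_v\cup\{d'\}$ and $A_w\cup\{d''\}$ win. Sending $d'$ into $A_v$ and $d''$ into $A_w$ realizes $X$ with $A_F$ big. By Step 1, $G$ is good.

\emph{Step 3: finding forks.} Suppose $\alpha\in\{W,S,S^+\}$. There are two disjoint winning sets. If $\alpha=W$, we can make both avoid the point by Lemma~\ref{avoid}. Otherwise one of them contains it. After refinement, the complement of the point is a spare. So a single edge is good, unmarked if $\alpha=W$ and with one marked end otherwise. Hence two disjoint such edges form a good graph. We deduce that $\Pp$ has a fork, and an outer fork if it satisfies $S$.

Consider
\[
z=a_0a_1\vee(a_0\vee a_1)(b\vee mn),\qquad\text{with point }b.
\]
Its minimal blocking sets are $a_0a_1$, $a_ibm$ and $a_ibn$, and they intersect pairwise. Split $m$ into $m_0,m_1$. Among the sets $a_0a_1$, $a_ib$, $a_im_in$, the only disjoint pairs are $a_im_in$ and $a_{1-i}b$, for $i=0,1$. All these sets meet the preimages of the blocking sets of $z$. So some refinement of $z$ on these six elements makes each $a_im_in$ winning. Symmetrically, splitting $n$ gives a refinement in which each $a_imn_i$ wins.

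In an amalgam over $z$, the sets $a_im_in_0n_1$ and $a_im_0m_1n_i$ win and are disjoint from $a_{1-i}b$. Unless this gives an outer fork, both sets $a_im_in_i$ win. They are disjoint and avoid the point, which is impossible under $S$. In any case, $A=a_1m_1n_1$, $A'=a_1b$ and $B=a_0m_0n_0$ then form a fork.

\emph{Step 4: conclusion.} An \emph{$\alpha$-graph} is a graph labelled $\Box$ that is
\begin{itemize}
\item unmarked, for $\alpha=O$;
\item unmarked and triangle-free, for $\alpha=W$;
\item such that every edge has exactly one marked end, for $\alpha=S$;
\item as for $S$, with all unmarked vertices of degree at most one, for $\alpha=S^+$;
\item edgeless, for $\alpha=D$.
\end{itemize}
We claim that all $\alpha$-graphs are good. Edgeless graphs are good by Step 1. If $\alpha=O$, Lemmas~\ref{many} and \ref{avoid} give thin copies of all complete graphs, with the complement of the point as a spare.

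In the other cases, take a counterexample $G$ with fewest edges and no isolated vertices. By Step 2, for every edge the associated path $H$ is all of $G$. So $G$ is a path with one or two edges, and one edge is excluded by Step 3. Now a fork $A,A',B$ gives a thin copy of the path with two edges. Its leaves are $A,A'$, its centre is $B$, and the big set $(A\cap A')^c$ is a spare. We use Lemma~\ref{avoid} to remove the point from the spare and, if $\alpha=W$, from the other sets. If $G$ is unmarked or has a marked centre, Step 3 supplies the fork needed. If its leaves are marked, then $\alpha=S$. So $\Pp$ fails $S^+$ and has an inner fork, as needed. The claim follows, and so does its dual for $\beta$.

Finally let $s\in\cl{\alpha,\beta^d}$. Its minimal winning sets, joined when disjoint, form an $\alpha$-graph; for $S$ and $S^+$ we mark those containing the point. Its minimal blocking sets form a dual $\beta$-graph. Together they are a picture of a good graph, and the only germ realizing this picture is $s$.
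\end{proof}

\subsubsection{Classes that are not rich}
\begin{lemma}\label{forks}
Suppose $\Pp$ satisfies $W$ and is not rich.
\begin{description}
\item[$(i)$] $\Pp$ does not have both an inner and an outer fork.
\item[$(ii)$] If $\Pp$ contains $x\vee yd$ with point $x$ or $y$, it has a fork. If it also satisfies $S$, it has an outer fork when the point is $x$, and an inner fork when the point is $y$.
\item[$(iii)$] If $\Pp$ is free, it does not contain $x\vee yd$.
\end{description}
\end{lemma}
\begin{proof}
$(i)$ Take an inner fork for $j=1$ and an outer fork for $j=2$. Send $A\cap A'$ to $e_j'$, $A\setminus A'$ to $e_j''$, $A'\setminus A$ to $d_j$, and the rest to $e_{3-j}$. Add $d_{3-j}$ as a dummy. Merging $e_j',e_j''$ into $e_j$ gives $e_1\vee e_2$ with point $e_1$ in both cases, because $d_1d_2$ cannot win by $W$.

In an amalgam, $e_1'd_1$ and $e_2'd_2$ win, so $e_1''e_2''$ does not, by $W$. Neither $e_1'd_2$ nor $e_2'd_1$ wins, since $A\cap A'$ is not winning. These last three sets partition the six elements, and their complements win. So the complements are big and $\Pp$ is rich.

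$(ii)$ The germ $v_1\vee v_2$ with point $v_1$ is an image of $x\vee yd$. Amalgamate the two over the germ $e$ on $\{e,d\}$, sending $x,y,v_1,v_2$ to $e$. The elements are $x_i=(x,v_i)$, $y_i=(y,v_i)$ and $d$, and the point is $x_1$ or $y_1$. The sets $x_1x_2$, $y_1y_2d$, $x_1y_1$ and $x_2y_2$ win, and $y_1y_2$ does not. For $\{i,j\}=\{1,2\}$, the blocks of the partition $y_1y_2\mid x_i\mid x_jd$ have winning complements. As $\Pp$ is not rich, $x_i$ or $x_jd$ wins. Hence one of the following triples $(A,A',B)$ is a fork:
\[
(x_1y_1,\ y_1y_2d,\ x_2),\qquad (x_2y_2,\ y_1y_2d,\ x_1),\qquad (x_2d,\ x_2y_2,\ x_1y_1).
\]
They apply when $x_2$ wins, when $x_1$ wins, and when neither wins, respectively. Assume $S$. If the point is $x_1$, then $x_2$ does not win, being disjoint from $y_1y_2d$; so the fork is outer. If the point is $y_1$, then $x_1d$ does not win, being disjoint from $x_2y_2$. So $x_2$ wins, and the first fork is inner.

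$(iii)$ By $W$, a fork has $A\cap A'\ne\emptyset$. Moving the point makes it inner or outer at will. Apply $(i)$ and $(ii)$.
\end{proof}

\begin{lemma}\label{both}
A free class with amalgamation that contains $a\vee b$ and $ab$ is rich.
\end{lemma}
\begin{proof}
A product is a $2\times2$ grid whose columns win and whose rows block. Collapsing one column gives $x\vee yd$, and collapsing one row gives its dual. If the class is not rich, it fails $W$ and $W^d$ by Lemma~\ref{forks}$(iii)$. A product then gives a $3\times3$ grid whose columns win and whose rows block. Send the entry $(i,j)$ into $\{1,2,3\}\setminus\{i,j\}$. In the image all three two-element sets are big, so the class is rich after all.
\end{proof}

We use one more construction. Let $E[g]$ be $x\wedge g$ if $\Pp$ is free, or $*\wedge g$ if $\Pp$ satisfies $T$, or $w\vee(*\wedge g)$ if $\Pp$ satisfies $Q$. Here $g$ is a proper germ on other elements, whose point is ignored. The germs $g$ with $E[g]\in\Pp$ form a free class $\Pp'$ with amalgamation. Indeed, amalgamate $E[g]$ and $E[g']$ over $E[z]$. The fibres over $x$, $*$ and $w$ are singletons. So the amalgam has the form $E[h]$, and $h$ is an amalgam of $g$ and $g'$.

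In the first two cases we note:
\begin{equation}\label{three}
\text{if $\Pp'$ is rich, then }y_1\vee y_2\vee y_3\in\Pp'.
\end{equation}
For $\Pp'$ contains the self-dual germ $c(y_1\vee y_2\vee y_3)\vee y_1y_2y_3$, and we can identify $c$ with $x$ or $*$.

\begin{lemma}\label{free}
If $\Pp$ is free and not rich, then up to duality it is $\cl{C,D^d}$, $\cl{C,W^d}$, $\cl C$ or $\cl{D_3}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{both} we may assume $D$. All winning sets are then big, so $\Pp$ satisfies $D_3$. If it satisfies $C$, it consists of conjunctions. By Lemma~\ref{many} their maximal length is one, two or unbounded, which gives the first three classes.

Otherwise take winning $A,A'$ whose intersection does not win. Collapsing $A\cap A'$, $A\setminus A'$ and the rest gives $x(y\vee d)$, by $D_3$. By the dual of Lemma~\ref{forks}$(iii)$, $\Pp$ fails $W^d$, so it contains all conjunctions. Thus $\Pp'$ contains $a\vee b$ and $ab$. Lemma~\ref{both} and \eqref{three} give $x(y_1\vee y_2\vee y_3)\in\Pp$.

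Given winning sets $A_1,\dots,A_m$ and blocking sets $B_1,\dots,B_n$, define the \emph{load} of an element by counting $1$ for each $A_i$ and $2$ for each $B_j$ that contains it. Let $(m,n)$ be \emph{attained} if a germ of $\Pp$ has such sets with all loads at most $3$. Amalgamate $x(y_1\vee y_2\vee y_3)$ and $xb_1\cdots b_n$ over $xy$, sending all $y_i$ and $b_j$ to $y$. With $A_i=xy_i$ and $B_j=b_j$, this attains $(3,n)$.

Suppose $(k+1,n+2)$ is attained. Define a map $h$ into $\{0,1,2,3\}$ with value $1$ on $B_{n+1}$, value $2$ on the rest of $A_{k+1}\cup B_{n+2}$, and value $3$ elsewhere. The load from the remaining sets is at most $h$. In the image, $\{1\}$ and $\{2\}$ block and $\{1,2\}$ wins, so the image is the conjunction of $1$ and $2$. The map $3-h$ gives the same image. Amalgamating two copies along $h$ and $3-h$ attains $(2k,2n)$. Starting from $m=3$, we therefore attain arbitrarily large pairs.

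Now let $s\in\cl{D_3}$. Take a large attained pair, and let the $A_i$ and $B_j$ index all winning and blocking sets of $s$, allowing repetitions. Each element lies in at most three $A_i$, or in one $B_j$ and at most one $A_i$. Send it to a common element of the corresponding sets of $s$. The image is $s$.
\end{proof}

\begin{lemma}\label{reflexive}
If $\Pp$ satisfies $T$, it is $\cl{T,T^d}$, $\cl{C,T,S^d}$, $\cl{C,T}$, $\cl{T,S^d}$ or $\cl T$.
\end{lemma}
\begin{proof}
If $\Pp$ satisfies $C$, it consists of conjunctions that include $*$, and Lemma~\ref{many} gives the first three classes. Otherwise it contains $*(y\vee d)$, as in the previous proof, so $a\vee b\in\Pp'$. We show that $\Pp'$ is rich. By Lemma~\ref{both} we may assume that $\Pp'$ satisfies $D^d$, so that its blocking sets are big.

Amalgamate $*(y\vee d)$ and $*y'$ over the germ $e$ on $\{e,d\}$, sending $*,y,y'$ to $e$. The blocking sets $yd$ and $y'$ meet only inside $y$, and the complement of $y$ is big. Send this complement to $e$ and $y$ to $o$, and amalgamate with $*y''$, mapped entirely to $e$. Now $yd$, $y'$ and $y''$ are blocking sets that avoid the point and have empty intersection. So $\Pp'$ is rich.

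By Theorem~\ref{rich} and \eqref{three}, $\Pp'=\cl{O,\beta^d}$. If $ab\notin\Pp'$, then $\beta=D$. If $ab\in\Pp'$, then $*ab\in\Pp$, so $abc\in\Pp'$ by Lemma~\ref{many}, and $\beta=O$. Apart from the germs $*$, the members of $\Pp$ are the germs $*\wedge g$ with $g\in\Pp'$. The two cases give $\cl{T,S^d}$ and $\cl T$.
\end{proof}

\begin{lemma}\label{exceptional}
If $\Pp$ is not rich, satisfies $S$, and fails $D$, $T$ and $T^d$, then $\Pp=\cl Q$.
\end{lemma}
\begin{proof}
$\Pp$ contains $*\vee w$. Take its product with the germ $e$ on $\{*,e\}$, and collapse the fibre over $w$ to $x$. Put $y=(*,*)$ and $d=(*,e)$. The set $yd$ wins, $y$ does not since $e$ blocks, and $d$ does not by $S$. So $\Pp$ contains $x\vee yd$ with point $y$. By Lemma~\ref{forks}, it does not contain $x\vee yd$ with point $x$.

Consequently, a minimal winning set that avoids the point and has a winning complement is a singleton. Otherwise we could divide it into two nonempty parts and obtain the forbidden germ. By $S$, a germ with such a set satisfies $Q$. Every member of $\Pp$ is an image of its product with $*\vee w$, so $\Pp\subseteq\cl Q$.

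Amalgamate $w\vee *a$ and $w\vee *a'$ over the germ $*$ on $\{*,a,a'\}$, sending $w$ to $*$. The witness for $Q$ in the amalgam must be $(w,w)$. So the amalgam is $E[g]$, where $g$ is a germ on $a$, $a'$, $c=(*,w)$ and $c'=(w,*)$. The two projections show that $ca$ and $c'a'$ win in $g$, while $ca'$ and $c'a$ do not. Hence $\Pp'$ contains $a\vee b$ and $ab$. By Lemma~\ref{both} and Theorem~\ref{rich}, it contains all self-dual proper germs.

For any proper $g$, the germ $h=c_1c_2\vee c_1g\vee c_2g^d$ is self-dual. Identifying $c_1$ with $*$ and $c_2$ with $w$ turns $E[h]$ into $E[g]$. The remaining members of $\cl Q$, namely $w\vee*$, $w$ and $*$, are images of $w\vee *a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Rich classes are covered by Theorem~\ref{rich}. The other free classes are covered by Lemma~\ref{free}, and classes satisfying $T$ or $T^d$ by Lemma~\ref{reflexive}. By Lemma~\ref{avoid}$(iii)$, any remaining class satisfies, up to duality, the hypotheses of Lemma~\ref{exceptional}.
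\end{proof}

\subsection{Lyndon interpolation}
The next result completes the proof of Theorem~\ref{main}$(ii)$. It uses the two-element cluster, whose logic is Maksimova's example of CIP without LIP \cite{Mak82}.

\begin{theorem}\label{nolip}
If $\Pp\in\mathfrak U\setminus\mathfrak L$, then $L$ does not have LIP.
\end{theorem}
\begin{proof}
Exchanging $\Box$ and $\Diamond$ preserves LIP. So we may assume that $\Pp$ satisfies $S$ and contains $*\vee a$. Then $L$ proves
\[
\neg q\wedge\Box(p\wedge q)\ \to\ \big(\Box(\neg p\wedge r)\to r\vee\Box\bot\big).
\]
A Lyndon interpolant contains only $p$, and only positively. Consider the $L$-model on $\{a,b\}$ in which both worlds have the germ $a\vee b$, the variables $p,q$ hold only at $b$, and $r$ holds only at $a$. Boxed formulas have the same value at both worlds. So if the interpolant is true at $a$, it is true at $b$. But the premise holds at $a$, and the conclusion fails at $b$.
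\end{proof}

Finally we complete Theorem~\ref{main}$(iii)$. The last of the three cases below is essentially the argument used for $\mathsf{CKCEM}$ in \cite{AIJ}.

\begin{theorem}
If $L$ does not meet the condition in Theorem~\ref{main}$(iii)$, then $\CL$ does not have LIP.
\end{theorem}
\begin{proof}
By Lemma~\ref{translation} and Theorem~\ref{main}$(ii)$ we may assume $\Pp\in\mathfrak L$. Then $\Pp$ is free, and up to duality one of the following holds. In each case $\CL$ proves the implication $\phi\to\psi$ shown, where $\Box\chi$ abbreviates $q\tr\chi$.
\begin{enumerate}
\item $\Pp$ satisfies $W$ and fails $D$: \ $\Box(p\wedge r)\wedge\Box(p\wedge\neg r)\to\Diamond p\vee\Box\bot$.
\item $\Pp=\cl{D_3}$: \ $\Box(p\vee r)\wedge\Box(p\vee\neg r)\to\Diamond p\vee\Box\bot$.
\item $\Pp$ satisfies $D$ and $\one\notin\K(L)$: \ $\Box p\to\Diamond p$.
\end{enumerate}
Suppose $\theta$ is a Lyndon interpolant. It does not contain $r$, and $q\notin V^+(\theta)$. In case 3 it does not contain $q$ at all. Since $\Pp\ne\emptyset$, reading $\alpha\tr\beta$ as $\beta$ turns theorems into tautologies. So every formula equivalent to $q$ contains $q$ positively. It follows that $\Box_{[q]}$ occurs only positively in $\theta^\sharp$, and does not occur in case 3.

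Take worlds $*,a,a',b,b'$. Let $p$ hold exactly at $a,a'$, let $r$ hold exactly at $a,b$, and let all other variables be false. Give every box at every world $x$ the germ $x$, except that $\Box_{[q]}$ at $*$ gets a germ $s$. Call this model $M_s$. The worlds $a,a'$ agree on formulas without $r$, and so do $b,b'$. Also, the truth of $\theta^\sharp$ is preserved when $s$ is enlarged. Hence the truth of $\theta^\sharp$ at $*$ passes along
\[
M_{a\vee a'},\ M_a,\ M_{a\vee b}\ \text{ in case 1},\qquad
M_{a(b\vee b')},\ M_{ab},\ M_b\ \text{ in case 2},
\]
and from $M_a$ to $M_b$ in case 3. In each case the first model is an $L$-model in which $\phi^\sharp$ holds at $*$, and the last is an $L$-model in which $\psi^\sharp$ fails at $*$. This contradicts Lemma~\ref{translation}.

For the dual cases, exchange $\Box$ and $\Diamond$ in the formulas and dualize the germs. Then $q\notin V^-(\theta)$, so $\Box_{[q]}$ occurs only negatively in $\theta^\sharp$, and the same argument applies.
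\end{proof}

\end{document}
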